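# Tight approximability of $d$-Scattered Set in bounded-degree graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** In $d$-Scattered Set we seek a largest set of vertices with pairwise distances at least $d$. For maximum degree $\Delta$, Katsikarelis, Lampis and Paschos proved hardness of approximation within $\Delta^{\lfloor d/2\rfloor-\varepsilon}$ and gave an $O(\Delta^{\lfloor d/2\rfloor})$-approximation. Under the same assumption, $\mathrm{NP}\not\subseteq\mathrm{BPP}$, we show that the optimal ratio is $\Theta(\Delta^{\lfloor d/2\rfloor})$ for every fixed $d\ge3$. For every odd $d$ we also determine the leading constant: the optimal ratio is $(\frac18\pm o(1))\Delta^{\lfloor d/2\rfloor}$.

## 1. Introduction

Throughout, $d\ge3$ is fixed and $q=\lfloor d/2\rfloor$.

**Previous results.** Katsikarelis, Lampis and Paschos [1] showed that for $d\ge4$ the ratio $\Delta^{q-\varepsilon}$ is unattainable unless $\mathrm{NP}\subseteq\mathrm{BPP}$. To our knowledge this is still the best lower bound. Improving on [2], they also showed that the greedy algorithm has ratio $O(\Delta^q)$. These bounds leave room for a logarithmic saving, which does exist for $d=2$ [3].

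The problem is a special case of $k$-Set Packing with $k=(1+o(1))\Delta^q$, so Cygan's algorithm [4] gives $(\frac13+o(1))\Delta^q$. The hardness of $k$-Set Packing has risen from $\Omega(k/\log k)$ [5] to $k/12$ [6], $k/8$ [7], and recently $k/4$ [8, 9], which [8] presents as the final answer. Thus general set packing algorithms give at best $(\frac14+o(1))\Delta^q$.

These hardness results do not transfer to our problem. A bounded-degree graph limits how many sets may share an element, and every helper vertex in a reduction can itself be selected.

**New results.**

**Theorem 1.** Fix $d\ge3$, $\varepsilon>0$ and $\Delta\ge\Delta_0(d,\varepsilon)$. Consider $d$-Scattered Set on graphs of maximum degree at most $\Delta$.

1. For odd $d$, there is a polynomial-time $(\frac18+\varepsilon)\Delta^q$-approximation. Unless $\mathrm{NP}\subseteq\mathrm{BPP}$, there is none with ratio $(\frac18-\varepsilon)\Delta^q$.
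2. For even $d$, there is a polynomial-time $(\frac1{16}+\varepsilon)\Delta^q$-approximation, and a $(\frac1{24}+\varepsilon)\Delta^2$-approximation for $d=4$. Unless $\mathrm{NP}\subseteq\mathrm{BPP}$, there is none with ratio $c_0\Delta^q/d$, where $c_0>0$ is an absolute constant.

The algorithms are deterministic, and polynomial for fixed $d,\Delta,\varepsilon$. The leading constant for even $d$ remains open.

Besides textbook facts, we use two external theorems.

**Theorem A** (Minzer and Zheng [7, Theorem 1.4]). For every $\zeta>0$ and all large $R$, it is NP-hard to distinguish 4-CSPs with alphabet size $R$ and value at least $1-\zeta$ from those with value at most $R^{-3+\zeta}$.

**Theorem B** (Cames van Batenburg and Korsky [10]). For fixed $\ell$ and $m\to\infty$, there are graphs of maximum degree at most $m$ and diameter at most $\ell$ with $(1-o(1))m^\ell$ vertices.

Our CSP sparsification follows [6, 11, 12], and encoding values as slopes of lines comes from [6]. The preprint [8] also encodes CSPs as packings, so Lemma 5 may overlap with its gadget. We could consult only excerpts of [8, 9], and no proof below depends on them.

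## 2. The algorithm

Let $H$ be a graph on $n$ vertices, with closed neighbourhoods $N[v]$. We use a Sherali–Adams-type relaxation. A *local system* gives, for each vertex $z$, a distribution $\mu_z$ on independent subsets of the radius-3 ball around $z$. We require that
$$x_S=\Pr_{J\sim\mu_z}[S\subseteq J]$$
be the same for all $z$ whose ball contains $S$. The vector $x=(x_v)$ is then called *feasible*.

For bounded degree, this is a linear program of polynomial size. Indicators of independent sets are feasible, and a feasible vector gives every clique weight at most 1. We write $x(S)=\sum_{v\in S}x_v$ and $\|x\|=\sum_vx_v$.

For $y\ge0$ define
$$Q_y(S)=\sum_{u\in S}\ \sum_{v\in S\cap N[u]}y_uy_v,\qquad Q(y)=Q_y(V(H)),\qquad F(y)=2\|y\|-Q(y).$$

**Theorem 2.** Fix an integer $s\ge2$, constants $C,\varepsilon>0$, and a sufficiently large $k$. Suppose that $|N[v]|\le\Lambda:=Ck^{s/(s-1)}$ for all $v$, and that $Q(x)\le k\|x\|$ for all feasible $x$. Then Maximum Independent Set in $H$ has a polynomial-time $(\frac1{4s}+\varepsilon)k$-approximation.

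For example, $k$-Set Packing with element frequencies $O(k)$ can be approximated within $(\frac18+\varepsilon)k$.

We use three facts. The first is the Motzkin–Straus argument [13].

* **(F1)** We can find an independent set of size at least $F(y)$ in the support of $y$. Indeed, $F$ is affine under moving weight between adjacent vertices, so the support can be made independent without decreasing $F$. Then $F=\sum_v(2y_v-y_v^2)$.
* **(F2)** Setting $y$ to zero on $S$ decreases $F$ by $2\sum_{u\in S}y_u(1-y(N[u]))+Q_y(S)$.
* **(F3)** Without decreasing $F$, we can lower coordinates until $y(N[v])\le1$ on the support, since $\partial F/\partial y_v=2(1-y(N[v]))$. If we only zero coordinates, (F2) lets us reach $y(N[v])\le2$ on the support.

Each random choice in this section is used only through the expectation of a sum of polynomially many terms, each depending on boundedly many independent choices. The method of conditional expectations therefore derandomizes it.

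### 2.1 Independent sets with few labels

**Lemma 3.** Fix integers $s,t\ge2$ and $L\ge1$, and let $R$ be sufficiently large. Let $U\neq\emptyset$ be such that $\mathbf 1_U/R$ is feasible and $|N[v]\cap U|\le LR^s$ for $v\in U$. Put $m=|U|/R^s$. Suppose each $v\in U$ has labels $z_1(v),\dots,z_s(v)\in Z\cap N[v]$, where $|Z|\le Lm$.

Then we can find a nonempty independent set $T\subseteq U$ with $|z_i(T)|\le|T|/t$ for all $i$.

**Proof for $s=2$.** Write $f=z_1$ and $g=z_2$. We use small constants $\eta,\theta,\vartheta$, chosen in this order and before $R$.

If a nonempty independent set $J\subseteq g^{-1}(z)$ has $|f(J)|\le|J|/t$, output it. Assume there is none.

*Stars.* A *star* is an independent $t$-subset of $U$ on which $g$ is constant and $f$ is injective. Put $\beta=R/(2tL)$. For each $z\in Z$, sample $J\sim\mu_z$, and let $J'\subseteq J\cap g^{-1}(z)$ contain one vertex for each value of $f$ that occurs. If $|J'|\ge\beta$, spread weight $|J'|/R$ evenly over the $t$-subsets of $J'$.

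Let $w(S)$ be the expected weight of the star $S$, and put $\bar w(Y)=\sum_{S\supseteq Y}w(S)$. The total weight is at least $(|U|/(Rt)-\beta|Z|)/R\ge m/(2t)$. Moreover, for $u\notin Y$,
$$\bar w(v)\le \frac t{R^2},\qquad \bar w(Y\cup\{u\})\le\frac t\beta\,\bar w(Y),\qquad w(S)\le x_S\,\frac tR\Big(\frac t\beta\Big)^{t-1}.\tag{1}$$

Call a pair $uv$ *loose* if $\bar w(uv)\le\theta/R^3$, and *tight* otherwise. By Ramsey's theorem, every $4^t$ vertices contain a $t$-set whose pairs all have the same type. So, for some $\gamma=\gamma(t)>0$, one of two cases holds.

* *Loose case:* the stars with only loose pairs have weight at least $2\gamma m$. Let $\mathcal S$ be this family, and set $\vartheta=1$.
* *Tight case:* the stars with only tight pairs have weight at least $2\gamma m$. By (1), each vertex has at most $t^2R/\theta$ tight partners, so there are $O(mR^{t+1})$ such stars. Again by (1), those with $x_S<\vartheta/R$ have total weight $O(\vartheta m)\le\gamma m$. Let $\mathcal S$ consist of the others.

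*Sampling.* Independently for each $z\in Z$, *open* $z$ with probability $\eta$ and sample $J_z\sim\mu_z$. Let $O$ be the set of open labels. For $u\in S\in\mathcal S$, put $P(S,u)=\{u\}$ in the loose case and $P(S,u)=S$ in the tight case. This set lies within distance 3 of $f(u)$. Define
$$\hat w(S)=w(S)\prod_{u\in S}\frac{\mathbf 1[f(u)\in O,\ P(S,u)\subseteq J_{f(u)}]}{\eta\,x_{P(S,u)}} .$$
Since $f$ is injective on $S$, we have $\mathbb E\hat w(S)=w(S)$.

*Second moment.* When $f(u)=f(u')$, put $\rho(u,u')=R^2x_{\{u,u'\}}/(\eta\vartheta^2)$. Let $\rho(u,S')=\rho(u,u')$ if some $u'\in S'$ has $f(u')=f(u)$, and let $\rho(u,S')=1$ otherwise. Then
$$\mathbb E[\hat w(S)\hat w(S')]\le w(S)w(S')\prod_{u\in S}\rho(u,S').$$
An independent set on which both $f$ and $g$ are constant has fewer than $t$ vertices. Hence, for all $u'$ and $z$,
$$\sum_{u:\ f(u)=f(u'),\ g(u)=z}\rho(u,u')\le \frac{tR}{\eta\vartheta^2}.\tag{2}$$

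Fix $v$ and $S'$. Group the stars $S\in\mathcal S$ containing $v$ according to the set $Y=\{u\in S\setminus\{v\}:f(u)\in f(S')\}$. The group $Y=\emptyset$ has weight at most $t/R^2$.

By (1), a group with $|Y|=j\ge1$ has weight $O(R^{-j-2})$. In the loose case its weight is at most $\theta R^{-3}(t/\beta)^{j-1}$. By (2), the sum of $\prod_{u\in Y}\rho(u,S')$ over these $Y$ is at most $\binom tj(tR/(\eta\vartheta^2))^j$. Therefore
$$\sum_{S\ni v}\mathbb E[\hat w(S)\hat w(S')]\le \frac K{R^2}\,w(S')\rho(v,S')\tag{3}$$
for a constant $K$. In the loose case, a small enough $\theta$ gives $K=2t$.

Let $\Sigma(v,v')$ be the sum of $\mathbb E[\hat w(S)\hat w(S')]$ over $S\ni v$ and $S'\ni v'$ in $\mathcal S$. By (3), $\Sigma(v,v)=O(R^{-3})$. For adjacent $v,v'$ we have $\Sigma(v,v')\le4t^2/R^4$, as follows.

* In the tight case, $\hat w(S)\hat w(S')=0$ if the stars share an $f$-label, because $S\cup S'$ is not independent. Otherwise the two factors are independent, and (1) applies.
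* In the loose case, a common label $f(v)=f(v')$ gives $\rho(v,v')=0$. Looseness and (2) therefore give $\sum_{S'\ni v'}w(S')\rho(v,S')\le t/R^2+\theta R^{-3}\cdot tR/\eta\le2t/R^2$. Now apply (3).

*Conclusion.* Make two stars adjacent if they intersect or are joined by an edge. There are at most $LmR^4$ ordered adjacent pairs in $U$. So in the graph of stars, $\mathbb EQ(\hat w)\le5t^2Lm$, while $\mathbb E\|\hat w\|\ge\gamma m$.

With $\lambda=\gamma/(5t^2L)$ we get $\mathbb EF(\lambda\hat w)\ge\lambda\gamma m$. Take $\eta=\lambda\gamma/(2L)$, which depends only on $t$ and $L$. Then some outcome has $F(\lambda\hat w)>|O|$. By (F1) we find more than $|O|$ disjoint, pairwise nonadjacent stars whose $f$-labels are all open. Their union is the required $T$.

**Proof for $s\ge3$.** We use induction. Put $\eta=1/(32tL^2)$ and sample $O$ and the $J_z$ as above. Let
$$U'=\{v\in U: z_s(v)\in O,\ v\in J_{z_s(v)}\},\qquad y=\frac{\mathbf 1_{U'}}{2L\eta R^{s-1}}.$$
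Each vertex lies in $U'$ with probability $\eta/R$, and two adjacent vertices both do with probability at most $(\eta/R)^2$. Thus $\mathbb E\|y\|=m/(2L)$ and $\mathbb EQ(y)\le m/(2L)$. Fix an outcome with
$$\Phi:=F(y)\ge \frac m{4L}+\frac{|O|}{4\eta L^2}.$$
By (F3), delete vertices until $y(N[v])\le2$ on the support. Weight at least $\Phi/2$ remains.

While the remaining weight is at least $\Phi/4$, the case $s-1$ applies to the remaining vertices, with $8L/\eta$ in place of $L$. Add its output to $T$ and delete $N[T]$.

Each added vertex deletes weight at most 2, so finally $|T|\ge\Phi/8$. Hence $|z_s(T)|\le|O|\le32\eta L^2|T|=|T|/t$. The bounds for the other labels add up over the rounds. ∎

### 2.2 Proof of Theorem 2

Assume $\varepsilon=1/\ell$ for a large integer $\ell$, and put $c=\frac1{4s}+11\varepsilon$. Let $x^*$ be a feasible vector of maximum weight, and set $M=\|x^*\|/k\ge\alpha(H)/k$. It suffices to find an independent set of size $(1-2\varepsilon)M/c$. If $n\ge4s\Lambda M$, any maximal independent set will do, so assume otherwise.

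We maintain an independent set $I$ and a vector $y$ vanishing on $N[I]$. Initially $I=\emptyset$ and $y=x^*/k$. The potential $\Psi=c|I|+F(y)$ starts at $M$ or more and never decreases.

Before each step, use (F3) to ensure $d_v:=y(N[v])\le1$ on the support. If $\Psi\ge4sM$, finish by (F1). If $\|y\|\le\varepsilon M$, output $I$.

**Scaling step.** Let $\delta=\varepsilon/10$. If $\|y\|-Q(y)\ge\delta\|y\|$, multiply $y$ by $1+\delta$. This raises $\Psi$ by at least $\delta^2\varepsilon M$, so it happens only $O_{s,\varepsilon}(1)$ times. No other step increases $y$. Hence $\kappa y\le x^*$ throughout, for some $\kappa=\Theta_{s,\varepsilon}(k)$.

**Selection step.** Otherwise $\sum_vy_v(1-d_v)<\delta\|y\|$. Discard every $v$ satisfying one of
$$d_v<\tfrac12,\qquad \sum_{u\in N[v]}y_u(1-d_u)>\varepsilon,\qquad y_v<\frac{\varepsilon}{40s\Lambda}.$$
Each class has weight at most $\|y\|/10$, by Markov's inequality for the first two and by $n<4s\Lambda M$ for the third. Discarding only removes candidates for this step; it does not change $y$.

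*Labels.* For each candidate $v$ set $W_0=N[v]$. In round $i=1,\dots,s$, order the positive-weight vertices $u\in N[v]$ by decreasing $y(N[u]\cap W_{i-1})$. Let $A(v)$ be the shortest prefix of weight at least $\varepsilon$. We choose $z_i(v)\in A(v)$ and put $W_i=W_{i-1}\setminus N[z_i(v)]$.

The choice is greedy. While the unlabelled candidates weigh more than $\|y\|/(4s)$, averaging gives a vertex that lies in $A(v)$ for unlabelled candidates of total weight at least $\varepsilon/(4s)$. Give them that label. Discard the candidates left at the end of the round. Altogether we use at most $4s^2\|y\|/\varepsilon$ labels, and candidates of weight at least $\|y\|/4$ survive.

For a survivor $v$, let $p$ be the smallest of the numbers $y(N[z_i(v)]\cap W_{i-1})$. Then $y(W_s)\le1-sp$. Outside a set of weight at most $\varepsilon$, every $u\in N[v]$ has $y(N[u]\cap W_s)\le p$. Consequently
$$Q_y(W_s)\le p(1-sp)+\varepsilon\le\frac1{4s}+\varepsilon.\tag{4}$$

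*Applying Lemma 3.* Let $R=\lceil40s\Lambda/(\varepsilon\kappa)\rceil$, so that $R\kappa=\Theta(R^s)$. Temporarily replace each survivor $v$ by a clique of $\lfloor R\kappa y_v\rfloor\ge1$ twins, representing each label by one fixed vertex. Let $U$ be the set of twins.

The vector $\mathbf 1_U/R$ is feasible: in the local system of $x^*$, independently replace each selected $v$ by at most one twin, choosing each with probability $1/(Rx_v^*)$. Also $|U|\ge R\kappa\|y\|/8$, and $|N[v]\cap U|\le R\kappa$ for $v\in U$.

So Lemma 3 applies with $t=s\ell^{2\ell}$ and with $L$ independent of $k$. It gives a nonempty independent set $T$ of survivors such that $X=\bigcup_iN[z_i(T)]$ has $y(X)\le\ell^{-2\ell}|T|$.

*Subsampling.* Let $m(u)=|N[u]\cap T|$, so that $\sum_uy_um(u)\le|T|$. For some $a\in\{1,\ell^2,\dots,\ell^{2\ell-2}\}$, the vertices with $a<m(u)\le a\ell^2$ contribute at most $\varepsilon|T|$ to this sum. Form $T'$ by keeping each vertex of $T$ independently with probability $\pi=\varepsilon/a$.

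Let $E$ consist of the vertices of $N[T']$ that lie in $X$ or have $m(u)>a$. Treating $X$, the range $m(u)>a\ell^2$, and the middle range separately gives $\mathbb Ey(E)\le3\varepsilon\pi|T|$. For any $u,u'$,
$$\Pr[u,u'\in N[T']]\le\pi\,|\{v\in T:u,u'\in N[v]\}|+\pi^2m(u)m(u').$$
Together with (4), this yields
$$\mathbb EQ_y(N[T']\setminus E)\le\pi\Big(\frac1{4s}+\varepsilon\Big)|T|+\pi^2a|T|.$$
Restoring $E$ adds at most $2y(E)$. For $S=N[T']$, the first term in (F2) is at most $2\varepsilon|T'|$. So zeroing $y$ on $N[T']$ decreases $F$ by at most $(\frac1{4s}+10\varepsilon)\,\mathbb E|T'|$ in expectation.

Hence for some nonempty $T'$ the decrease is less than $c|T'|$. Add this $T'$ to $I$ and zero $y$ on $N[T']$. There are at most $n$ selection steps. ∎

### 2.3 The upper bounds of Theorem 1

Take $H=G^{d-1}$ and let $x$ be feasible. Write $B_i(u)$ for the radius-$i$ ball in $G$. It has at most $(1+o(1))\Delta^i$ vertices.

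If $d=2q+1$, the balls $B_q(u)$ are cliques of $H$ that cover all its edges. Hence
$$Q(x)\le\sum_ux(B_q(u))^2\le\sum_ux(B_q(u))\le(1+o(1))\Delta^q\|x\|.$$

If $d=2q$, pairs at distance at most $2q-2$ contribute $O(\Delta^{q-1})\|x\|$ in the same way. For an ordered edge $uu'$ of $G$, put $a_{uu'}=x(B_{q-1}(u)\setminus B_{q-1}(u'))$. The union of the two balls is a clique of $H$, so $a_{uu'}+a_{u'u}\le1$. Counting by the middle edge of a shortest path, pairs at distance $2q-1$ contribute at most
$$\sum_{uu'}a_{uu'}a_{u'u}\le\tfrac12\sum_{uu'}a_{uu'}\le(\tfrac12+o(1))\Delta^q\|x\|.$$

The degrees of $H$ are $O(\Delta^{d-1})$. So Theorem 2 applies with $s=2$ for every $d$, and with $s=3$ for $d=4$. This gives the constants $\frac18$, $\frac1{16}$ and $\frac1{24}$.

## 3. Hardness: common tools

### 3.1 A sparse CSP

**Lemma 4.** Let $\gamma\in\{1,2\}$ and $\varepsilon>0$. There is $\zeta>0$ such that, for all large $A$ and all integers $D$ with $\sqrt A\le D\le A^{\gamma+\zeta}$, the following problem is NP-hard under randomized reductions.

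The input is a 4-CSP with $n$ variables and alphabet size at most $A$. Each constraint has at most $A$ satisfying assignments, and each variable occurs at most $D$ times. Distinguish between:

* **Yes:** some assignment satisfies at least $(1-\varepsilon)nD/4$ constraints.
* **No:** for every set $U$ of variables, every assignment satisfies at most $|U|/(3-\gamma)+\varepsilon n$ constraints contained in $U$.

**Proof.** Apply Theorem A with $R=\lfloor A^{1-2\zeta}\rfloor$, and write $\sigma=R^{-3+\zeta}$. In a no-instance, a random assignment shows that constraints have on average at most $R^{1+\zeta}\le A^{1-\zeta}$ satisfying assignments. If this test fails, output a fixed yes-instance. Otherwise, at most an $A^{-\zeta}$ fraction of the constraints have more than $A$ satisfying assignments. Make those unsatisfiable.

Let $p_v$ be the fraction of constraints containing $v$, and let $m$ be a large polynomial in the input size. Create $\lceil mp_v/((1-\zeta)D)\rceil$ copies of $v$, so that $n=(1+o(1))4m/((1-\zeta)D)$. Sample $m$ constraints independently, replacing each variable by a uniformly random copy. Delete every constraint containing a copy that occurs more than $D$ times.

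By Chernoff's bound, each sampled constraint is deleted with probability $e^{-\Omega(\zeta^2D)}$. Markov's inequality then gives the Yes property with probability at least $0.9$, if $\zeta$ is small.

In a no-instance, fix $U$ and an assignment to it, and put $t=\lceil|U|/(3-\gamma)+\varepsilon n\rceil$. Each sample is satisfied with probability at most $\sigma$. So the probability that $t$ samples are satisfied is at most
$$(em\sigma/t)^t\le(eD\sigma/\varepsilon)^t\le R^{-(3-\gamma-O(\zeta))t}\le R^{-|U|-\varepsilon n/2}.$$
A union bound leaves failure probability at most $2^nR^{-\varepsilon n/2}$. ∎

### 3.2 Parameters and linear maps

Let $h=\lceil d/2\rceil-1$, so that $d-h=q+1$. Use $\gamma=1$ for odd $d$ and $\gamma=2$ for even $d$; in both cases $q\le\gamma h$. Asymptotic notation now refers to $\Delta\to\infty$.

Put $r=\lfloor\Delta^{1-2\delta}\rfloor$ and $A=r^h$, where $0<\delta<1/10$ is small enough that $\Delta^q\le A^{\gamma+\zeta}$. Fix $\nu\ge3$ with $2^\nu\delta\ge h(\nu+1)$, and a prime $p$ with $\Delta^\delta\le p^{\nu+1}=O(\Delta^\delta)$. Put $W=\mathbb F_p\times\mathbb F_p^\nu$.

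Let $\mathcal P$ be the space of multilinear polynomials in $Y_1,\dots,Y_\nu$ over $\mathbb F_p$. Since $|\mathcal P|\ge A$, we regard CSP values as elements of $\mathcal P$. For $0\ne a\in\mathcal P$ and $w=(w_0,w')\in W$, call $(a,w)$ *regular* if $w_0\ne0$ and $a(w'/w_0)\ne0$.

**Lemma 5.** There are families $\mathcal X'\subseteq\mathcal X$ of linear maps $\mathcal P\to W$, with $|\mathcal X'|=O(|W|/p)$ and $|\mathcal X|\le2|W|$, such that for every $a\ne0$ and every $w$, some $M\in\mathcal X$ has $Ma=w$. If $(a,w)$ is not regular, we can take $M\in\mathcal X'$.

**Proof.** Regular pairs are served by the at most $|W|$ maps $a\mapsto\lambda a(\xi)(1,\xi)$, where $\lambda\in\mathbb F_p$ and $\xi\in\mathbb F_p^\nu$. Pairs with $w_0=0$ are served by the at most $2^\nu p^\nu$ maps that multiply one coefficient of $a$ by a fixed vector of $\{0\}\times\mathbb F_p^\nu$.

It remains to treat $w=w_0(1,\xi)$ with $a(\xi)=0$. Substitute $Y_1=\xi_1,Y_2=\xi_2,\dots$ in order, and let $i$ be the step at which the polynomial becomes zero. Just before this step, some monomial in $Y_{i+1},\dots,Y_\nu$ has a coefficient $u+vY_i$ with $v\ne0$ and $u=-v\xi_i$.

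Here $u$ and $v$ are linear functions of $a$, determined by $i$, the monomial, and $\xi_1,\dots,\xi_{i-1}$. With $\lambda=w_0/v$,
$$w=\lambda\,(v,\ \xi_1v,\dots,\xi_{i-1}v,\ -u,\ \xi_{i+1}v,\dots,\xi_\nu v).$$
For fixed $\lambda$, the right side is a linear map whose description omits $\xi_i$. There are at most $2^\nu p^\nu$ such maps. ∎

### 3.3 Ports, terminals and routers

Each variable has $D$ *slots*, and its occurrences are assigned to distinct slots. It also has its own set of *top vertices*.

A *$b$-tree* is a map from the words $[b]^{h-1}$ to top vertices, called its leaves. A *port* of a variable is a pair (value, slot). We will give each port at most $\Delta/4$ trees. Its *footprint* is the set of their leaves.

Create a *terminal* vertex for each constraint $C$ and each satisfying assignment of $C$. It uses the trees of its four ports. Give the terminals of $C$ distinct addresses $(a_0,\dots,a_{h-1})\in[r]^h$.

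For each constraint $C$ and each $b$-tree used by a terminal of $C$, build a *router*, which is the following butterfly network.

* Layer $i$, for $1\le i\le h$, is $[b]^{i-1}\times[r]^{h-i}$.
* Words in layers $i$ and $i+1$ are adjacent if they agree outside position $i$.
* Layer $h$ is identified with the leaves of the tree.
* Each terminal of $C$ that uses the tree is adjacent to the word $(a_1,\dots,a_{h-1})$ of layer 1.

Terminals have degree at most $\Delta$, and inner router vertices have degree at most $b+r$. In our constructions each top vertex is reached by $O(|W|)$ triples (slot, tree, word). Routers therefore add $O(|W|r)=o(\Delta)$ to its degree. A vertex of layer $i$ is within distance $h-i$ of every leaf whose word extends its prefix in $[b]^{i-1}$.

All further edges will have both ends among the top vertices and new *auxiliary* vertices. Say that two ports *touch* if their footprints meet or, for even $d$, are joined by an edge. We will ensure:

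> **(G)** Two distinct ports touch if and only if they belong to the same variable and have different values.

Terminals with touching ports are within distance $d-1$. Conversely, a path between terminals of different constraints must visit a top vertex. If its length is at most $d-1\in\{2h,2h+1\}$, it climbs directly to a footprint, crosses at most one edge (none for odd $d$), and descends directly.

Under (G), therefore, **a set of terminals is $d$-scattered exactly when their assignments are consistent.**

### 3.4 Controlling the other vertices

Add loops to a graph from Theorem B, counting each loop once in the degree. For any $\ell$ and $\varepsilon$, this gives an $m$-regular multigraph with diameter at most $\ell$, at least $(1-\varepsilon)m^\ell$ vertices, and at least $\ell$ loops at each vertex. We call it an *$\ell$-control graph*. Its size is constant. Any two of its vertices, equal or not, are joined by a *trail* (a walk with distinct edges) of length exactly $\ell$.

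**Lemma 6.** Let $b$ be large, and take a batch of at most $b^{q+1}/(4d)$ $b$-trees. We can add auxiliary vertices of degree at most $(1+1/d)b$, and at most $b$ edges at each leaf of each tree, so that the auxiliary vertices, leaves and router vertices of the batch are pairwise within distance $d-1$.

**Proof.** Let $\ell=d-1$. Take an $\ell$-control graph $\Gamma_0$ of degree $m$ with at least $\frac34m^\ell$ vertices, and a prime $P$ with $(1-o(1))b\le mP\le b$. Using the moment curve, choose vectors $g_{e,j}\in\mathbb F_P^\ell$, for edges $e$ and $0\le j<h$, any $\ell$ of which are linearly independent.

The auxiliary vertices are $V(\Gamma_0)\times\mathbb F_P^\ell$. There are at least $b^\ell/2$ of them. A *$j$-step* along $e=uu'$ moves from $(u,\omega)$ to $(u',\omega+tg_{e,j})$, for some $t\in\mathbb F_P$. The auxiliary edges are the $0$-steps, and they contribute degree at most $b$.

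Map $[b]$ onto the $mP$ choices for a step, at most two-to-one. Give each tree an independent, uniformly random auxiliary vertex as its root. A word then describes a walk from the root whose $j$th move is a $j$-step. Join the corresponding leaf to every vertex one $0$-step from the end of this walk.

The end of each walk is uniform. So a given auxiliary vertex receives in expectation at most $2b^{h-\ell}$ edges per tree, and at most $b/(2d)$ in total. By linear independence, one tree gives it at most $(2m)^h$ edges. Chernoff's bound and a union bound yield roots for which every auxiliary vertex receives at most $b/d$ edges.

Now take vertices in layers $i$ and $i'$, counting leaves and auxiliary vertices as layer $h$. Let $(u,\omega)$ and $(u',\omega')$ be the ends of their prefix walks; for an auxiliary vertex, use the vertex itself. Choose a trail of length $\ell$ from $u$ to $u'$.

Use its first $h-i$ edges to complete the first word, and its last $h-i'$ edges, reversed, to complete the second. Use the remaining edges, at least two, for $0$-steps. The $\ell$ vectors involved are distinct and so form a basis. We can therefore choose the coefficients so that the walk joins $(u,\omega)$ to $(u',\omega')$. Replacing its initial and final parts by router paths gives a walk of length $\ell$ in the constructed graph. ∎

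All gadgets have size independent of the CSP instance, so proving their existence suffices.

## 4. Hardness for even $d$

Here $h=q-1$. Fix $\varepsilon=\frac12$, and put
$$b=\lfloor(1-2/d)\Delta\rfloor,\qquad b'=\lfloor\Delta/d\rfloor,\qquad g=\lfloor\Delta/(16|W|)\rfloor,\qquad K=gb^{h-1}b'.$$
A *net* has $K$ left lines and $K$ right lines, all disjoint. Each line consists of $g$ disjoint injective $b$-trees. Put one edge between every left line and every right line, distributed so that each leaf receives $b'$ edges.

Choose $C\subseteq W$ and $\theta\in W$ with $|C|\ge|W|/3$ and $C\cap(C+\theta)=\emptyset$, for instance by restricting the first coordinate to an interval. A variable has slots $C\times[K]$, and one net for each $(M,y)\in\mathcal X\times W$. For every $M\in\mathcal X$, the port with value $a$ and slot $(c,z)$ uses

* left line $z$ of net $(M,c-Ma)$, and
* right line $z$ of net $(M,c+\theta-Ma)$.

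This amounts to $2|\mathcal X|g\le\Delta/4$ trees, and each tree serves at most $|W|$ slots.

If distinct ports with the same value share a net, they use different lines on the same side. If ports $(a,c,z)$ and $(\tilde a,\tilde c,\tilde z)$ have $a\ne\tilde a$, Lemma 5 gives $M$ with $M(a-\tilde a)=c-\tilde c-\theta$, so they use opposite sides of a net. This proves (G).

Split all trees into batches and apply Lemma 6. Top vertices have degree at most $b+b'+o(\Delta)\le\Delta$, and all other degrees are also at most $\Delta$.

The implied constants in the following estimates are absolute, since $(1-2/d)^d\ge1/16$. We have $D=|C|K=\Theta(\Delta^q/d)$. A variable has $2|\mathcal X||W|Kg=O(\Delta^{q+1}/d)$ trees, so there are $O(n)$ batches. A scattered set contains at most one non-terminal from each batch.

By Lemma 4, the optimum is at least $nD/8$ in the Yes case and $O(n)$ in the No case. The gap is $\Omega(\Delta^q/d)$. ∎

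## 5. Hardness for odd $d$

Now $h=q$, and we cannot afford to lose a constant factor. In the No case, terminals contribute about one half per variable. We will pair up the variables so that selecting a non-terminal excludes all terminals of two variables, and hence gains nothing.

### 5.1 A constant-size frame

For a map on words of length $q$, an *$i$-block* is the image of all words with a given prefix of length $i$.

**Lemma 7.** For every $\varepsilon>0$ there are an integer $m$ divisible by 4, a finite set $V$, an indexed family $\mathcal T$ of maps $[m/4]\times[m]^{q-1}\to V$, and a multigraph $\Gamma$ on $V\times\mathbb F_2$ with the following properties, where $k=m^q/4$.

1. $|\mathcal T|\ge(1-\varepsilon)k^2$, and each $v\in V$ is reached by exactly $k$ pairs (map, word).
2. The images of any two maps intersect.
3. If $B$ is an $i$-block and $B'$ is an $i'$-block with $i+i'\ge1$, then for all $\beta,\beta'\in\mathbb F_2$ there is a trail of length $i+i'$ in $\Gamma$ from $B\times\{\beta\}$ to $B'\times\{\beta'\}$.
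4. $\Gamma$ has maximum degree at most $(1+\varepsilon)m$, counting loops twice.

**Proof.** Take a $2q$-control graph $\Gamma_0$ of degree $m_0$, and order its edges. Let $t$ be large, $N=2qt-4$, and $\mathcal R=\mathbb F_2[T]/(T^N)$.

Assign to each edge $e$ irreducible polynomials $g_e^0,g_e^1,g_e^2$ of degrees $t-2,t,t$. We require all assigned polynomials to be distinct. For each $e$, we also require that the residues
$$\prod_{g\in S}g^{-1}\bmod g_e^2,$$
where $S$ ranges over all sets of other assigned polynomials, be linearly independent over $\mathbb F_2$.

A random choice works for large $t$. After clearing denominators, a dependency says that a nonzero multilinear polynomial vanishes at the residues of the other polynomials. Given $g_e^2$, these residues are independent, and each is uniform on a set of size $\Omega(2^t/t)$. The number of possible dependencies does not depend on $t$, so the Schwartz–Zippel lemma and a union bound apply.

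We can therefore choose linear maps $\phi_e:\mathbb F_2[T]/(g_e^2)\to\mathbb F_2$ such that
$$\phi_e\Big(T^N\prod_{g\in S}g^{-1}\Big)=1\iff S\text{ contains no }g_{e'}^2\text{ with }e'<e.\tag{5}$$

Let $V=V(\Gamma_0)\times\mathcal R$ and $m=m_02^t$. A *step of type $j$* chooses an edge $e=uu'$ and a numerator $f$ with $\deg f<\deg g_e^j$. It moves from $(u,\omega)$ to $(u',\omega+f/g_e^j)$. Steps are reversible.

The family $\mathcal T$ has one map for each root in $V$. This map sends a word to the end of the corresponding walk, consisting of one step of type 0 and then $q-1$ steps of type 1. Property 1 follows by counting and reversing walks.

The edges of $\Gamma$ are the steps of type 2, with $\phi_e(f)$ added to the last bit. Loops arise only for $f=0$, so degrees are at most $m+m_0$. This gives property 4.

For properties 2 and 3, take two blocks, and let their prefix walks end at $(u,\omega)$ and $(u',\omega')$. Choose a trail of length $2q$ from $u$ to $u'$. Use its first $q-i$ and last $q-i'$ edges to complete the two words. Use the middle edges for steps of type 2.

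The polynomials involved are distinct. Their product $G$ has degree $N$ if $i=i'=0$, and degree greater than $N$ otherwise. By partial fractions, the total displacement ranges over all $f/G$ with $\deg f<\deg G$, and hence over all of $\mathcal R$. This proves property 2, and property 3 apart from the last bit.

If $i+i'\ge1$, write $T^N/G=\sum_gf_g/g$, where $f_g\equiv T^N(G/g)^{-1}\pmod g$. Adding the $f_g$ to the numerators leaves the displacement in $\mathcal R$ unchanged. By (5), it changes the bit on exactly one middle edge, namely the first in the edge order. So both values of the last bit are attainable. ∎

### 5.2 The hub

Let $\mathbb K=\mathbb F_{p^\nu}$, identified linearly with $\mathbb F_p^\nu$. Choose a prime field $\mathbb L$ such that
$$b:=m|\mathbb K||\mathbb L|\in[(1-3\varepsilon)\Delta,\ (1-2\varepsilon)\Delta].$$
Regard $\mathbb F_p$ as a subfield of $\mathbb K$ and as a subset of $\mathbb L$. For $\mathbb F\in\{\mathbb K,\mathbb L\}$, an *$i$-piece* is a set
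$$\{(\xi,\lambda\xi+c):\ \xi\in\mathbb F^q,\ \xi_1,\dots,\xi_i\text{ prescribed}\}\subseteq\mathbb F^{2q},$$
where $\lambda\in\mathbb F_p$ and $c\in\mathbb F^q$.

Orient each edge $e$ of $\Gamma$. Choose $\Theta_e\in GL_{2q}(\mathbb F)$ and $v_e\in\mathbb F^{2q}$ uniformly and independently. Say that $\omega$ is *related* to $\omega'$ along $e$ if $\omega'\in\Theta_e\omega+\mathbb Fv_e$. The reversed relation has the same distribution. We claim that with positive probability:

> **(P)** Along every trail of length $i+i'\ge1$, the composed relation joins every $i$-piece to every $i'$-piece.

The set reached from an $i$-piece is a coset of the sum of a uniformly random $(q-i)$-dimensional subspace and the span of $i+i'$ independent uniform vectors. Together with the $(q-i')$-dimensional direction of the other piece, these span $\mathbb F^{2q}$ with probability $1-O(1/|\mathbb F|)$. There are $O(p^2)=o(|\mathbb F|)$ choices of trail and directions. So we may fix relations satisfying (P) for both fields.

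Pair up the variables, adding an unused one if necessary. Each pair gets a *hub* of top vertices
$$V\times\mathbb F_2\times\mathbb K^{2q}\times\mathbb L^{2q},$$
where the bit specifies which of the two variables owns the vertex. Over each edge of $\Gamma$, join the vertices whose last two components are both related. This contributes degree at most $(1+\varepsilon)b\le(1-\varepsilon)\Delta$.

### 5.3 Main trees

Put $Z=\lfloor|\mathbb L|^q/(pk)\rfloor$. The slots of a variable are the tuples
$$o=(\tau,\lambda,c,z)\in\mathcal T\times\mathbb F_p\times\mathbb K^q\times[Z].$$
Properties 1 and 2 give $(1-\varepsilon)k^2\le|\mathcal T|\le k^2$. Hence $D=(1-O(\varepsilon))\Delta^q/4$.

For each $v\in V$, fix an injection $\iota_v$ from $\{(\tau,\lambda,z):v\in\operatorname{im}\tau\}$ into $\mathbb L^q$. For the variable with bit $\beta$, the *main footprint* of the port $(a,o)$ consists of the points
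$$\Big(v,\ \beta,\ (\xi,\ \lambda\xi+c),\ \big(\xi',\ a(\xi_1)\,\xi'+\iota_v(\tau,\lambda,z)\big)\Big),\tag{6}$$
where $v\in\operatorname{im}\tau$, $\xi\in\mathbb K^q$ and $\xi'\in\mathbb L^q$.

Parametrize these points by words of length $q$. The $j$th letter consists of the $j$th letter for $\tau$, together with $\xi_j$ and $\xi_j'$. Each of the $b/4$ first letters then gives a $b$-tree. These are the port's *main trees*.

A main tree depends on $a$ only through $a(\xi_1)\in\mathbb F_p$. Given a hub vertex, the choice of $\tau$, its word, $\lambda$ and $a(\xi_1)$ determines $c$ and $z$. So each hub vertex is reached by $O(p^2)=O(|W|)$ triples (slot, tree, word), as required.

Distinct ports with the same value have disjoint main footprints. Indeed, a point (6) and the value $a$ determine $(\tau,\lambda,z)$, and then $c$.

Define $\operatorname{key}(o)=(\lambda,-c_1)\in W$. Consider ports $(a,o)$ and $(\tilde a,\tilde o)$ with $a\ne\tilde a$, and suppose that
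$$\big(a-\tilde a,\ \operatorname{key}(o)-\operatorname{key}(\tilde o)\big)\tag{7}$$
is regular. Choose $v\in\operatorname{im}\tau\cap\operatorname{im}\tilde\tau$ and $\xi=(\tilde c-c)/(\lambda-\tilde\lambda)$. Regularity gives $a(\xi_1)\ne\tilde a(\xi_1)$, so we can solve for $\xi'$. Thus the two main footprints meet.

Call the hub vertices and the router vertices of main trees the *main vertices* of the pair.

**Lemma 8.** Every main vertex of a pair is within distance $2q$ of every other main vertex of the pair. It is also within distance $2q$ of every terminal whose constraint contains either variable of the pair.

**Proof.** Let the two vertices lie in layers $i\ge0$ and $i'\ge1$. A terminal has layer 0, and a hub vertex has layer $q$. The two vertices are within distances $q-i$ and $q-i'$, respectively, of all hub points extending their prefixes. It suffices to join these two sets by a hub walk of length $i+i'$.

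Lemma 7(3) gives a trail for the first two components. Property (P) over $\mathbb K$ lifts it to the third component. This fixes $v$ and $\xi_1$ at both ends. The permitted fourth components then form an $i$-piece and an $i'$-piece, and (P) over $\mathbb L$ completes the walk. ∎

### 5.4 The irregular pairs

Each key belongs to $K=D/|W|$ slots. Number these slots $1,\dots,K$. Encode the values by distinct binary strings of length $O(\log\Delta)$.

Put $b_0=\lfloor\Delta/3\rfloor$, and round $K$ up to a multiple $K'\le2K$ of $b_0^{q-1}$. For each variable, each $M\in\mathcal X'$, each $y\in W$ and each bit position $j$, create a $K'\times K'$ grid of new top vertices. Partition each row and each column into injective $b_0$-trees.

For every $M\in\mathcal X'$ and every $j$, the port $(a,o)$ uses one line of the grid $(M,\operatorname{key}(o)-Ma,j)$. It uses the row with the number of $o$ if bit $j$ of $a$ is 0, and the column with that number otherwise.

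Distinct ports with the same value share a grid only if their keys agree, and then they use distinct parallel lines. If $a\ne\tilde a$ and (7) is not regular, Lemma 5 gives $M\in\mathcal X'$ with
$$\operatorname{key}(o)-Ma=\operatorname{key}(\tilde o)-M\tilde a.$$
At a bit where $a$ and $\tilde a$ differ, the two ports use a row and a column of the same grid. Together with Section 5.3, this proves (G).

A port uses $O(\Delta\log\Delta/p)=o(\Delta)$ grid trees, so it has at most $\Delta/4$ trees altogether. Each grid tree serves at most $|W|$ slots. A variable has $O(\Delta^{q+1}\log\Delta/p)=o(\Delta^{q+1})$ grid trees.

Apply Lemma 6 to the grid trees, allowing batches to mix variables. For large $\Delta$ and $n$, at most $\varepsilon n$ batches are needed. A grid vertex lies in two trees, so its degree is at most $2b_0+o(\Delta)$. The whole graph therefore has maximum degree at most $\Delta$.

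### 5.5 The gap

In the Yes case, the terminals of a good assignment form a $d$-scattered set of size at least $(1-\varepsilon)nD/4$.

In the No case, let $S$ be $d$-scattered, and suppose it contains $n_1$ main vertices. By Lemma 8, these belong to distinct pairs, and the terminals in $S$ avoid the $2n_1$ variables of those pairs. The terminals in $S$ are consistent, so Lemma 4 with $\gamma=1$ bounds their number by $(n+1-2n_1)/2+\varepsilon n$.

Every other vertex belongs to a batch, and $S$ contains at most one vertex from each batch. Hence
$$|S|\le n_1+\frac{n+1-2n_1}{2}+2\varepsilon n\le\Big(\frac12+3\varepsilon\Big)n .$$
The ratio between the two cases is
$$(1-O(\varepsilon))\,\frac D2=(1-O(\varepsilon))\,\frac{\Delta^q}8 .$$
Rescaling $\varepsilon$ completes the proof of Theorem 1. ∎
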